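\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\bS}{\bm{\mathcal S}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Drivers of arbitrary order, with error bounds,\\
for black hole simulations beyond general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Long binary black hole waveforms in scalar Gauss-Bonnet gravity have recently been computed with the \emph{fixing-the-equations} approach, using auxiliary fields that follow the beyond-Einstein terms through a comoving driver. That driver is exact for stationary sources. It lags behind other sources at first order in its timescale, which cannot be reduced at will. We introduce a cascade of $n$ comoving drivers whose tracking error is of order $n$. For the full nonlinear equations, without symmetry, we prove that the fixed system is well posed near a given solution and reproduces it on a finite time interval with error $O(\ell^{2n+2})$, where $\ell$ is the coupling length. For analytic solutions the error can be made $O(e^{-c/\ell^2})$. The corresponding bound for the existing driver is $O(\ell^4)$. The driver must act along a timelike vector: along a spacelike one, the frozen-coefficient problem is ill posed. We also identify an instability that limits the driver timescale, and show that for a given strength of this instability the tracking exponent of the cascade is optimal up to a factor of six.
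\end{abstract}

\maketitle

\noindent
Loud gravitational wave signals such as GW250114 now test general relativity (GR) through the inspiral, merger and ringdown of black hole (BH) binaries~\cite{LVK}. Interpreting such tests requires waveforms in alternative theories, with errors well below the deviations being sought.

Several numerical relativity methods address this need. In scalar Gauss-Bonnet (sGB) gravity, modified gauges make the exact equations well posed at weak coupling~\cite{KR,ER,ACF}, and have been used to measure the dephasing from GR~\cite{CAC}. Other formulations rely on field redefinitions~\cite{FHK,BLR}. The \emph{fixing-the-equations} approach~\cite{COL,AL,FBBL,CFFL} keeps the wave operators of GR and replaces the new terms by auxiliary fields, which relax towards them according to a \emph{driver} equation. With a driver that moves with the binary, Lara \emph{et al.}~\cite{Letter,Long} evolved sGB binaries for about 20 orbits. Their phase changed by only $\sim10^{-3}$ rad when the driver timescale was varied.

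The accuracy of this approach has so far been assessed numerically, most directly by comparison with solutions of the exact equations~\cite{CLED}. The lack of a mathematical theory has been pointed out in Refs.~\cite{Ripley,CR}. Rigorous error bounds exist for a scalar effective field theory and its ultraviolet completion~\cite{RW}, but we know of none for a fixed gravitational system. Moreover, successful runs require the driver timescale to exceed a bound set by the coupling~\cite{FBBL,Letter}. Reference~\cite{Long} notes that such a bound would limit the accuracy of the method, and leaves open whether it has a fundamental cause.

In this Letter, we replace the driver of Ref.~\cite{Letter} by a family of arbitrary order, and prove that the resulting error can be made smaller than any power of the coupling. We also exhibit a cause for the lower bound on the timescale, and determine the best tracking compatible with it. All results are analytic. We improve the method behind the waveforms of Ref.~\cite{Letter}, and do not present new waveforms.

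\paragraph{\textbf{Theory}.---}

We measure lengths in units of a BH mass $m$ and set $c=8\pi G=1$. Then $\eps\equiv\ell^2$ is the dimensionless coupling $\hat\ell^2$ of Ref.~\cite{Letter}, and we assume $0<\eps\le1$. Shift-symmetric sGB gravity has the Lagrangian $\frac12R-\frac12(\nabla\Psi)^2+\eps\Psi\mathcal G$, where $\mathcal G$ is the Gauss-Bonnet scalar. Its equations are~\cite{Long}
\begin{gather}
\Box\Psi=\eps\mathcal S,\qquad
R_{ab}-\nabla_a\Psi\nabla_b\Psi=\eps\mathcal S_{ab},\label{eq:exact}\\
\mathcal S=-\mathcal G,\quad
\mathcal S_{ab}=-8\big(P_{acbd}-\tfrac12g_{ab}P^{e}{}_{ced}\big)\nabla^c\nabla^d\Psi,\nonumber
\end{gather}
with $P_{abcd}=R_{abcd}-2g_{a[c}R_{d]b}+2g_{b[c}R_{d]a}+g_{a[c}g_{d]b}R$. The fixed equations are obtained by replacing $\bS=(\mathcal S,\mathcal S_{ab})$ with auxiliary fields $\bSig=(\Sigma,\Sigma_{ab})$. Unlike Ref.~\cite{Long}, we factor out $\eps$ and do not pass the term $\nabla_a\Psi\nabla_b\Psi$ through the driver.

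Let $\xi=\partial_t+v^i\partial_i$ be a prescribed smooth vector field and let $D=\mathcal L_\xi$. (The variant $D=\partial_t+\mathcal L_v$ of Ref.~\cite{Letter} can be used equally well.) The critically damped comoving driver of Ref.~\cite{Letter} is
\begin{equation}\label{eq:old}
(1+\sqrt\sigma D)^2\bSig=\bS .
\end{equation}
It gives $\bS-\bSig=2\sqrt\sigma D\bS+O(\sigma)$. We propose instead the \emph{cascade}
\begin{equation}\label{eq:cascade}
\tau D\bSig_j=\sum_{i=1}^{j}(\bS-\bSig_i),\quad j=1,\dots,n,\quad\bSig\equiv\bSig_n .
\end{equation}
Like Eq.~\eqref{eq:old}, it is solved exactly by $\bSig_j=\bS$ when $D\bS=0$, and it needs no derivative of $\bS$. For $n=2$ it also has the same number of evolved fields.

Subtracting consecutive equations shows that the errors $\Delta_j=\bS-\bSig_j$, with $\Delta_0=\bS$, obey
\begin{equation}\label{eq:stage}
(1+\tau D)\Delta_j=\tau D\Delta_{j-1}.
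\end{equation}
Each stage therefore gains one power of $\tau D$. This is van Cittert's deconvolution iteration~\cite{vC}, which has been used with causal time filters in large-eddy simulation~\cite{Pruett}.

More generally, by a \emph{driver} we mean a stable linear system of ordinary differential equations along $\xi$, with constant real coefficients and input $\bS$. It acts in the same way on each component, and its output $\bSig$ is a linear combination of its evolved fields. Its transfer function $H(s)$, where $s$ is the Laplace variable of $D$, is real and rational, has poles only in $\mathrm{Re}\,s<0$, and vanishes at infinity. We assume $H\not\equiv0$. Two numbers will matter:
\begin{equation}\label{eq:KA}
K=\sup_{\omega\in\mathbb R}|\omega H(i\omega)|,\qquad
A=\sup_{\omega\in\mathbb R}|\omega\,\mathrm{Im}H(i\omega)|\le K .
\end{equation}
For Eq.~\eqref{eq:old}, both suprema are attained at $\sigma\omega^2=1$, and $K=A=1/(2\sqrt\sigma)$. For the cascade, put $\eta=\tau s/(1+\tau s)$. Then
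\begin{equation}\label{eq:Hn}
H=1-\eta^n,\qquad sH=\frac1\tau\sum_{j=1}^n\eta^j .
\end{equation}
On the imaginary axis $|\eta|\le1$, and $\eta\to1$ at infinity, so $K=A=n/\tau$.

\paragraph{\textbf{Methodology}.---}

We use a generalized harmonic gauge~\cite{GH} whose source functions depend smoothly on the coordinates and on $g_{ab}$, such as the damped harmonic gauge. Constraint damping terms may be included. We regard the components $u=(g_{ab},\Psi)$ as functions of comoving coordinates $(t,x)$, in which $\xi=\partial_t$. We express $\bSig$ and $\bS$ in a frame transported by $D$, so that $D=\partial_t$ on their components. After multiplication by the squared lapse $\alpha^2$, the fixed equations take the form
\begin{gather}
\cP[u]\,u=F(t,x,u,\partial u)+\eps B(t,x,u)\bSig,\label{eq:fixed}\\
\cP=-\partial_t^2+2\beta^i\partial_t\partial_i+h^{ij}\partial_i\partial_j,\quad
h^{ij}=\alpha^2\gamma^{ij}-\beta^i\beta^j.\nonumber
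\end{gather}
Here $\beta^i$ and $\gamma_{ij}$ are the shift and spatial metric in comoving coordinates, $F$ and the matrix $B$ are smooth, and $\partial$ ranges over all four derivatives. The matrix $h^{ij}$ is positive definite exactly when $\xi$ is timelike.

The input $\bS[u]$ of the driver is a smooth function of $(t,x,u,\partial u,\partial^2u)$. As in Ref.~\cite{Long}, its second time derivatives are evaluated from the fixed equations, so the system is explicit.

We work on a compact region $\cM=\bigcup_{0\le t\le T}\{t\}\times\Omega_t$. The domains $\Omega_t$ have smooth boundaries, possibly empty, that depend smoothly on $t$. We make one assumption:

\smallskip
\noindent(A) \emph{$u_*$ is a smooth solution of Eq.~\eqref{eq:exact} on $\cM$ in the chosen gauge. In its metric, $\xi$ is timelike, the slices are spacelike, and the lateral boundary of $\cM$ is spacelike and outflowing.}
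\smallskip

\noindent This allows excised BHs, together with an outer boundary that moves inwards faster than light. No boundary conditions are needed. Smooth solutions exist locally at weak coupling~\cite{KR}. We do not assume that the exact equations are strongly hyperbolic in our gauge, and in general they are not~\cite{PR}.

Because $\xi$ is timelike, the $\Omega_t$ are nested and decreasing. The part of $\cM$ up to time $t$ is thus $\{0\le t'\le\theta(x)\}$, for a Lipschitz function $\theta$ whose graph is spacelike. Fix $N\ge3$ and define
\begin{equation*}
|f|_t=\|f(t)\|_{H^N(\Omega_t)},\quad
\|w\|_t=|w|_t+|\partial w|_t+|\partial^2w|_t .
\end{equation*}
A prime on a norm means that $N$ is replaced by $N-1$. Choose $\delta_0>0$ so that the causal conditions in (A) hold uniformly for $u_*+y$ whenever $\sup_t\|y\|_t\le\delta_0$. Constants $C$ depend on $\cM$, $N$, $\xi$, the gauge, the margins in (A), and bounds on finitely many derivatives of $u_*$. They do not otherwise depend on $\eps$, and they do not depend on the driver.

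The main difficulty is a loss of derivatives. The source $\bS$ contains $\partial^2u$, and a transport equation does not make $\bSig$ smoother in space than $\bS$. The usual energy estimate for Eq.~\eqref{eq:fixed} therefore does not close. However, the driver does control $\partial_t\bSig$, and for timelike $\xi$ this is enough. Trading a space derivative for a time derivative in this way is familiar from elastodynamics and viscoelasticity~\cite{DH,RHN}. We need a version that allows an outflow boundary.

\begin{lemma}\label{lem}
Let $y,w$ be smooth, with $\sup_t\|y\|_t\le\delta_0$ and $\cP[u_*+y]w=f$ on $\cM$. Then
\begin{equation}\label{eq:lem}
\|w\|_t\le C\,I(t),\quad I(t)\equiv\|w\|_0+\int_0^t|\partial_tf|_{t'}\,dt' .
\end{equation}
The same estimate holds in the primed norms.
\end{lemma}

\begin{proof}
Let $\partial^J$ be a spatial derivative of order at most $N$, and set $\phi=\partial_c\partial^Jw$ and $\psi=\partial^Jf$. Then $\cP\phi=\partial_c\psi+r$. The coefficient of $\partial_t^2$ in $\cP$ is constant. Each term of the commutator $r$ is therefore a spatial derivative of $\partial\beta$ or $\partial h$ times a spatial derivative of $\partial^2w$, of total order at most $N$. The Sobolev product estimate gives $\|r\|_{L^2(\Omega_t)}\le C\|w\|_t$.

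Writing derivatives as subscripts, we have
\begin{align*}
-\phi_t\cP\phi={}&\tfrac12\partial_t(\phi_t^2+h^{ij}\phi_i\phi_j)\\
&-\partial_i(\beta^i\phi_t^2+h^{ij}\phi_t\phi_j)+O(|\partial\phi|^2).
\end{align*}
Integrate this over $0\le t'\le\theta(x)$. The flux density through the graph of $\theta$ is
\begin{multline*}
\tfrac12h^{ij}(\phi_i+\theta_i\phi_t)(\phi_j+\theta_j\phi_t)\\
+\tfrac12(1+2\beta^i\theta_i-h^{ij}\theta_i\theta_j)\phi_t^2 .
\end{multline*}
It is at least $C^{-1}|\partial\phi|^2$, because $h^{ij}$ is positive and the graph is spacelike.

For the source term we use
\begin{equation*}
\psi_c\phi_t=\partial_c(\psi\phi_t)-\partial_t(\psi\phi_c)+\psi_t\phi_c .
\end{equation*}
The first two terms give boundary integrals bounded by $C\int|\psi||\partial\phi|\,dx$. Integrating $\psi_t$ along lines of constant $x$ bounds the $L^2(dx)$ norm of $\psi$ on the graph by $|f|_0+\int_0^t|\partial_tf|\le CI(t)$. Here $|f|_0\le C\|w\|_0$ follows from the equation. By Young's inequality, the boundary integrals are bounded by half the flux plus $CI(t)^2$.

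Now sum over $c$ and $J$, and recover $w$ and $\partial w$ by integration in time. This gives
\begin{equation*}
\|w\|_t^2\le CI(t)^2+C\int_0^t\big(|\partial_tf|_{t'}+\|w\|_{t'}\big)\|w\|_{t'}\,dt' .
\end{equation*}
Taking the supremum over earlier times and applying the Young and Gr\"onwall inequalities yields Eq.~\eqref{eq:lem}. The product estimate needs only $N\ge2$, so the primed version follows in the same way.
\end{proof}

The primed estimate remains valid if $y$ and $w$ merely have bounded unprimed norms, since the integrations by parts are then still justified.

\paragraph{\textbf{Results}.---}

We first show that the error of the nonlinear solution is controlled by how well the driver tracks the \emph{exact} source $\bS_*=\bS[u_*]$. Choose smooth initial data for $u$, $\partial_tu$ and the auxiliary fields. Let $\bSig_*$ be the output of the driver with these auxiliary data and input $\bS_*$. Put $\Delta=\bS_*-\bSig_*$ and
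\begin{equation}\label{eq:E}
\cE=d_0+\eps|\Delta|_0+\eps\int_0^T|\partial_t\Delta|_t\,dt ,
\end{equation}
where $d_0$ is the $H^{N+2}\times H^{N+1}$ distance between the Cauchy data of $u$ and $u_*$.

\begin{theorem}\label{thm}
Assume \textup{(A)}. There is a constant $C_0$, independent of the driver, with the following property. Let $\Gamma=C_0(1+\eps K)$ and suppose $C_0\cE e^{\Gamma T}\le\delta_0$. Then the fixed system has a classical solution on all of $\cM$, and
\begin{equation}\label{eq:main}
\|u-u_*\|_t\le C_0\,\cE\,e^{\Gamma t}.
\end{equation}
Among solutions with $\sup_t\|u-u_*\|_t\le\delta_0$, it is unique and depends Lipschitz continuously on its data in the primed norms.
\end{theorem}

\begin{proof}
For a trial error $y$ with $\sup_t\|y\|_t\le\delta_0$, let $\delta\bS=\bS[u_*+y]-\bS_*$, so that $|\delta\bS|_t\le C\|y\|_t$. By linearity, the driver with input $\bS[u_*+y]$ returns $\bS_*-\Delta+H\delta\bS$. Here $H$ also denotes the response with zero initial data. Define a map $y\mapsto w$ by solving the linear wave equation
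\begin{equation}\label{eq:map}
\cP[u_*+y]\,w=Q+\eps B[u_*+y]\,(H\delta\bS-\Delta)
\end{equation}
with the Cauchy data of $u-u_*$, where
\begin{align*}
Q={}&F[u_*+y]-F[u_*]-\big(\cP[u_*+y]-\cP[u_*]\big)u_*\\
&+\eps\big(B[u_*+y]-B[u_*]\big)\bS_* .
\end{align*}
Fixed points correspond exactly to solutions $u=u_*+w$. We restrict $y$ to smooth functions with the same Cauchy data as $w$. Then $w$ is smooth by standard linear theory.

\emph{Uniform bound.} The function $Q$ depends only on $(t,x,y,\partial y)$ and vanishes with $y$ and $\partial y$. Hence $|\partial_tQ|_t\le C\|y\|_t$. For any $X$,
\begin{equation*}
\int_0^t|\partial_t(BX)|\,dt'\le C|X|_0+C\int_0^t|\partial_tX|\,dt' .
\end{equation*}
Since $H\delta\bS$ vanishes initially, Eq.~\eqref{eq:map} gives $\|w\|_0\le C\cE$. Lemma~\ref{lem} now yields
\begin{equation}\label{eq:q}
\|w\|_t\le C\cE+C\int_0^tq\,dt',\quad
q=\|y\|_{t}+\eps|\partial_tH\delta\bS|_{t}.
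\end{equation}

Write $[q]^2=\int_0^Te^{-2\Gamma t}q^2dt$. The operator $\partial_tH$ is causal, acts separately on each line of constant $x$, and commutes with spatial derivatives. Its transfer function $sH(s)$ is bounded by $K$ on $\mathrm{Re}\,s\ge0$, by the maximum principle. Plancherel's theorem on each line therefore gives
\begin{equation*}
[q]\le C(1+\eps K)\,[\,\|y\|\,].
\end{equation*}
The Cauchy--Schwarz inequality and Young's convolution inequality give
\begin{equation*}
e^{-\Gamma t}\int_0^tq\,dt'\le\frac{[q]}{\sqrt{2\Gamma}},\qquad
\Big[\int_0^tq\,dt'\Big]\le\frac{[q]}{\Gamma}.
\end{equation*}
In the norm $\tn{y}=\sup_te^{-\Gamma t}\|y\|_t+\sqrt\Gamma\,[\,\|y\|\,]$, Eq.~\eqref{eq:q} thus implies
\begin{equation*}
\tn{w}\le C_1\cE+C_1\frac{1+\eps K}{\Gamma}\tn{y},
\end{equation*}
with $C_1$ independent of $\Gamma$ and of the driver.

Take $C_0=2C_1$. The set $\tn{y}\le C_0\cE$ is then mapped into itself, and by hypothesis its elements satisfy $\|y\|_t\le\delta_0$. After enlarging $C_1$ if necessary, Lemma~\ref{lem} shows that the set contains the solution of $\cP[u_*]y=0$ with the given data.

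\emph{Convergence.} Let $y_1,y_2$ in this set have images $w_1,w_2$, and let $f_1,f_2$ be the right-hand sides of Eq.~\eqref{eq:map}. Then $\|w_1-w_2\|_0=0$ and
\begin{multline*}
\cP[u_*+y_1](w_1-w_2)=f_1-f_2\\
-\big(\cP[u_*+y_1]-\cP[u_*+y_2]\big)w_2 .
\end{multline*}
The last term contains no $\partial_t^2w_2$. Its time derivative is therefore bounded in $H^{N-1}$ by $C\|y_1-y_2\|'_t\|w_2\|_t$. For a given driver, $\partial_tH$ is a constant plus convolution with a bounded kernel. The primed lemma gives
\begin{equation*}
\|w_1-w_2\|'_t\le C'\int_0^t\sup_{t''\le t'}\|y_1-y_2\|'_{t''}\,dt',
\end{equation*}
where $C'$ may depend on the driver and its data.

Successive differences of the iterates are thus bounded by a constant times $(C'T)^p/p!$. The iterates converge in the primed norm, and hence in $C^2$, to a fixed point. The limit inherits Eq.~\eqref{eq:main} by weak lower semicontinuity. The same difference estimate, with the initial terms retained, gives uniqueness and Lipschitz dependence by Gr\"onwall's inequality.
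\end{proof}

The gauge, Hamiltonian and momentum constraints are smooth functions of $(t,x,u,\partial u,\partial^2u)$ that vanish on $u_*$. Their violations therefore obey Eq.~\eqref{eq:main} too, up to a constant. The proof did not use the form of $\bS$. It applies to any coupling function, and to any second-order correction of the Einstein-scalar equations.

To apply the theorem to the cascade, we initialize it with
\begin{equation}\label{eq:data}
\bSig_j=\bS_*-\sum_{p=j}^{n-1}(-1)^{p-j}\binom{p-1}{j-1}(\tau D)^p\bS_*
\quad\text{at }t=0 .
\end{equation}
At weak coupling the initial slice is noncharacteristic. The derivatives in Eq.~\eqref{eq:data} then follow from the Cauchy data and Eq.~\eqref{eq:exact}, with no evolution.

\begin{corollary}\label{cor}
Let $u_*$ be a family of solutions satisfying \textup{(A)} uniformly as $\eps\to0$, with uniformly bounded derivatives of each order. Evolve the cascade from Eq.~\eqref{eq:data} and the Cauchy data of $u_*$. For small $\eps$ the solution exists on $\cM$ and obeys the following bounds.

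\textup{(i)} For fixed $n$ and $\tau=n\eps$,
\begin{equation}\label{eq:poly}
\|u-u_*\|_t\le C_n\,\eps^{n+1}.
\end{equation}

\textup{(ii)} Suppose that $\bS_*$ is uniformly analytic along $\xi$, meaning that $|D^p\bS_*|_t\le C_*\,p!\,\rho^{-p}$ for all $p$ and $t$. For $\tau=\rho/n$ and $n=\lfloor\rho/(4C_0T\eps)\rfloor$,
\begin{equation}\label{eq:exp}
\|u-u_*\|_t\le C\eps\exp\Big(-\frac{\rho}{8C_0T\eps}\Big).
\end{equation}
For $\tau=\rho/n$ and $n=\lfloor\sqrt{\rho/\eps}\rfloor$, the rate $\Gamma$ is at most $2C_0$ and the error is at most $C\eps\exp(-\frac34\sqrt{\rho/\eps})$. Here $C$ also depends on $C_*$ and $\rho$.
\end{corollary}

\begin{proof}
Split $\bS_*$ into its Taylor polynomial in $t$ of degree $n-1$ and a remainder. The sum in Eq.~\eqref{eq:data} is the power series of $\eta^j$, truncated at degree $n-1$. These data therefore select the polynomial solution of Eq.~\eqref{eq:stage} for the first part, and that solution has $\Delta_n=0$. The remainder has zero auxiliary data, and its first $n$ Taylor coefficients vanish. A Laplace transform gives
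\begin{equation}\label{eq:conv}
\Delta(t)=\tau^n\int_0^t\chi_n(t-t')\,D^n\bS_*(t')\,dt',
\end{equation}
where $\chi_n(t)=t^{n-1}e^{-t/\tau}/[(n-1)!\,\tau^n]$ is nonnegative and has unit integral. Differentiating in time,
\begin{equation}\label{eq:En}
\cE\le\eps\tau^n\Big(|D^n\bS_*|_0+\int_0^T|D^{n+1}\bS_*|_t\,dt\Big).
\end{equation}

In case (i), $\eps K=1$, and Eq.~\eqref{eq:poly} follows from Theorem~\ref{thm}. In case (ii), the bound $n!\le e\,n^{n+1/2}e^{-n}$ gives
\begin{equation*}
\cE\le\eps C_*\frac{n!}{n^n}\Big(1+\frac{(n+1)T}{\rho}\Big)\le C\eps e^{-3n/4}.
\end{equation*}
Since $K=n^2/\rho$, we obtain
\begin{equation*}
\cE e^{\Gamma T}\le C\eps\exp\big(-\tfrac34n+C_0T\eps n^2/\rho\big).
\end{equation*}
Both choices of $n$ give the stated bounds. In every case the bound tends to zero with $\eps$, so the hypothesis of the theorem holds.
\end{proof}

Families satisfying (ii) exist. Vacuum GR data with $\Psi=\partial_t\Psi=0$ solve the sGB constraints for every $\eps$~\cite{ER}. If the data, the gauge and $\xi$ are analytic, the Cauchy--Kovalevskaya theorem, with $\eps$ as an extra variable, gives such a family for a short time.

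Theorem~\ref{thm} also covers Eq.~\eqref{eq:old}. Start it from $\bSig=\bS_*$ and $D\bSig=D\bS_*$. Then $\Delta$ is the convolution of $\chi_2$, at $\tau=\sqrt\sigma$, with $(2\sqrt\sigma D+\sigma D^2)\bS_*$. The error is $O(\eps\sqrt\sigma)$ for $\eps\le\sqrt\sigma\le1$. This is $O(\ell^3)$ at the empirical limit $\sigma\sim\ell^2$ of Ref.~\cite{Letter}, and $O(\ell^4)$ at best. The cascade with $n=2$ gives $O(\ell^6)$ with the same number of fields.

The comoving advantage is also retained. By Eq.~\eqref{eq:conv}, the tracking error along a flow line involves only $(\tau D)^n\bS_*$ on that line. Wherever $\xi$ is an approximate helical symmetry, the error is suppressed by $n$ powers of the slow rate of change, instead of one.

We now ask whether the timelike condition and the growth rate $\eps K$ are artifacts of the proof. Linearize the fixed system and freeze its coefficients at a point. For modes $e^{ik_ax^a}$, with $s=ik_a\xi^a$, the principal terms give
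\begin{equation}\label{eq:disp}
\det\big[k^2-\eps H(s)M(k)\big]=0 ,
\end{equation}
where $M$ is an $11\times11$ matrix, quadratic in $k$.

On a Ricci-flat background with $\nabla\nabla\Psi=0$, put $W_{ab}=C_{acbd}k^ck^d$, with $C_{abcd}$ the Weyl tensor. The principal variations are
\begin{gather*}
\delta\Box\Psi=-k^2\delta\Psi,\qquad\delta R_{ab}=\tfrac12k^2\delta g_{ab},\\
\delta\mathcal S=-4W^{ab}\delta g_{ab},\qquad\delta\mathcal S_{ab}=8W_{ab}\delta\Psi .
\end{gather*}
Thus $M$ reduces to
\begin{equation*}
M_0(\delta g_{ab},\delta\Psi)=(16W_{ab}\delta\Psi,\;4W^{ab}\delta g_{ab}).
\end{equation*}
Its only possibly nonzero eigenvalues are
\begin{equation}\label{eq:mu}
\pm\mu,\qquad\mu(k)=8\,(W^{ab}W_{ab})^{1/2}.
\end{equation}
For real null $k$, the tensor $W_{ab}$ is transverse and traceless. Hence $\mu$ is real, and it vanishes only along principal null directions. This is the known birefringence of sGB gravity~\cite{Reall}. The eigenvectors solve the linearized vacuum equations and the gauge condition. They are therefore unaffected if those equations are used to simplify $\bS$.

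\begin{proposition}\label{p1}
Suppose that, at some point, $\xi$ is spacelike, the Weyl tensor is nonzero, and $R_{ab}$ and $\nabla_a\nabla_b\Psi$ are sufficiently small. Let $H(s)\sim bs^{-r}$ at infinity, with $b\neq0$. Then, for every $\eps>0$, the frozen linearized system has modes of arbitrarily large wavenumber $\lambda$ with growth rate at least $c\lambda^{1/(r+1)}$, where $c>0$. It is thus ill posed in every Sobolev space.
\end{proposition}

\begin{proof}
The null directions orthogonal to $\xi$ form a circle, and at most four of them are principal. Choose another one, $k=(0,k_j)$. By continuity, $M(k)$ has an eigenvalue $\tilde\mu$ with nonzero real part. Also $k^t\ne0$, because the slices are spacelike.

Consider modes $e^{st+i\lambda k_jx^j}$ with $s=\lambda^{1/(r+1)}\zeta$. The square of their wave covector is $-2is\lambda k^t-g^{tt}s^2$. Divide the mode equation by $\lambda^{1+1/(r+1)}$ and let $\lambda\to\infty$. The $s^2$ term and all lower-order terms drop out. Locally uniformly for $\zeta\ne0$, the determinant tends to
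\begin{equation*}
\det\big[-2ik^t\zeta-\eps b\,\zeta^{-r}M(k)\big].
\end{equation*}
This vanishes when $\zeta^{r+1}=i\eps b\tilde\mu/(2k^t)$. The right-hand side is not real, so its principal root has $\mathrm{Re}\,\zeta>0$. By Hurwitz's theorem, a nearby root exists for all large $\lambda$.
\end{proof}

The mechanism is a resonance between light rays and the driver, as in a traveling-wave tube~\cite{Pierce}. For Eq.~\eqref{eq:old} the growth rate scales as $(\eps\lambda/\sigma)^{1/3}$. The corotating mesh velocity of Refs.~\cite{Letter,Long} is spacelike at the excision surfaces, to which it is tangent. A rigidly rotating frame is also spacelike beyond its light cylinder. Growth this slow in $\lambda$ is compatible with stable runs at finite resolution, and we do not claim that it affects those waveforms.

The resonance can be avoided by bending $\xi$ towards the normal of the slices near the horizons and at large radius. The normal can be taken from an earlier approximate evolution. In those regions $\xi$ is no longer a symmetry, so the high order of the cascade is needed there. For timelike $\xi$, a milder instability remains.

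\begin{proposition}\label{p2}
Let $\xi$ be timelike and let $M\to M_0$ as $\eps\to0$. Fix a driver and a real null $k$ with $\mu(k)\neq0$ and $H(i\omega)\ne0$, where $\omega=-k_a\xi^a$. Then Eq.~\eqref{eq:disp} has a root with the same spatial wave vector and growth rate
\begin{equation}\label{eq:rate}
\eps\,\frac{\mu(k)}{2|k^t\omega|}\,\big|\omega\,\mathrm{Im}H(i\omega)\big|+o(\eps).
\end{equation}
\end{proposition}

\begin{proof}
Replace $\omega$ by $\omega+\eps\zeta$, so that $k^2=-2\eps k^t\zeta+O(\eps^2)$. Divide the matrix in Eq.~\eqref{eq:disp} by $\eps$. The limiting determinant has the simple roots $\zeta=\pm\mu H(-i\omega)/(2k^t)$, which persist by Hurwitz's theorem. Their imaginary parts have opposite signs, and the larger one gives Eq.~\eqref{eq:rate}.
\end{proof}

A phase lag thus damps one polarization and amplifies the other. The fraction in Eq.~\eqref{eq:rate} depends only on the direction of $k$, so maximizing over the frequency gives a rate proportional to $\eps A$. For both Eqs.~\eqref{eq:old} and~\eqref{eq:cascade} we have $A=K$, which matches the scaling of $\Gamma$ in Theorem~\ref{thm}.

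Equation~\eqref{eq:disp} is unchanged when $k$ is multiplied by $\lambda$ and all driver timescales are divided by $\lambda$. At fixed small coupling, the growth rate therefore diverges like $1/\tau$ as $\tau\to0$. At the level of frozen coefficients, this answers the question of Ref.~\cite{Long}: the lower bound on the timescale is a property of the continuum equations. For Eq.~\eqref{eq:old} with timelike $\xi$, bounded growth requires $\sigma\gtrsim\ell^4/m^2$. Theorem~\ref{thm} shows that this is also sufficient. At small coupling it is less restrictive than the empirical condition $\sigma\gtrsim\ell^2$.

Finally, we show that no driver tracks much better than the cascade at the same $A$. The signals $e^{i\omega t-\rho|\omega|}$ are bounded by one in the strip $|\mathrm{Im}\,t|\le\rho$. We measure accuracy by the worst tracking error on these signals. The following is a bound of the type introduced by Bode~\cite{Bode}.

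\begin{proposition}\label{p3}
Suppose that a driver satisfies $|H(i\omega)|\le2$ and $|1-H(i\omega)|\le e^{-\nu+\rho|\omega|}$ for all real $\omega$, with $\nu,\rho>0$. Then
\begin{equation}\label{eq:bode}
\nu\le\max\big(8,\;6\sqrt{\rho A}\big).
\end{equation}
The cascade with $\tau=\rho/n$ satisfies the hypotheses with $\nu=n=\sqrt{\rho A}$.
\end{proposition}

\begin{proof}
The function $\mathrm{Re}[sH(s)]$ is bounded and harmonic in the right half-plane, and its boundary values are at most $A$ in modulus. Hence $|sH(s)|\le A$ for real $s>0$. In particular $A>0$, and $|1-H(2A)|\ge\frac12$.

The function $\log|1-H|$ is subharmonic and bounded above. On the imaginary axis it is at most $-\nu/2$ for $|\omega|\le\nu/(2\rho)$, and at most $\log3$ elsewhere. Seen from $s=2A$, that interval has harmonic measure
\begin{equation*}
\Theta=\frac2\pi\arctan\frac{\nu}{4\rho A}\ge\frac12\min\Big(1,\frac{\nu}{4\rho A}\Big).
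\end{equation*}
Therefore $-\log2\le-\Theta\nu/2+\log3$. It follows that $\nu\le4\log6$ or $\nu^2\le16\rho A\log6$, which gives Eq.~\eqref{eq:bode}.

For the cascade, Eq.~\eqref{eq:Hn} gives $|H(i\omega)|\le2$ and $A=n^2/\rho$. It also gives $|1-H(i\omega)|\le(\rho|\omega|/n)^n\le e^{-n+\rho|\omega|}$, where we used $X\le e^{X-1}$.
\end{proof}

If $\eps A$ is kept bounded, the worst-case tracking error is thus at least $e^{-O(1/\ell)}$. The last choice of $n$ in Corollary~\ref{cor} attains this scaling.

\paragraph{\textbf{Conclusions}.---}

A lower bound on the driver timescale does not restrict the fixing-the-equations approach to low order in the coupling. The cascade~\eqref{eq:cascade} keeps the wave operators of GR and the exactness of the comoving driver on stationary sources. It reproduces nonlinear sGB solutions to any order in $\ell$, and with exponential accuracy when they are analytic. These bounds need no symmetry, so they apply equally to eccentric, precessing and merging binaries on any region where (A) holds.

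The results have limits. The constants grow with $T$ and we have not evaluated them, so they do not certify the phase of a 20-orbit waveform at a given coupling. We treated the continuum equations with constant driver parameters, a prescribed $\xi$, and no timelike outer boundary. Propositions~\ref{p1} and~\ref{p2} concern frozen coefficients only.

The natural first test is the $n=2$ cascade with a timelike $\xi$, which needs no more fields than existing codes already evolve. Comparison with solutions of the exact equations, as in Ref.~\cite{CLED}, would show how much of the asymptotic gain is realized at the couplings used in current simulations.

\end{document}
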